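\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\FN}{\mathsf{FN}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\MEB}{\mathsf{MEB}}
\newcommand{\coreset}{\mathsf{coreset}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Streaming Diameter with Two Append-Only Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Halld\'orsson, Matsakis and Vesel\'y (ESA 2025) that a stream of high-dimensional points can be covered, up to a $(1+\eps)$-expansion, by $\cO(\eps^{-2}\log\frac1\eps)$ minimum enclosing balls, with one input point stored per ball. Our algorithm keeps two append-only lists of points. A stored ball never loses a point that defines it, so there are no deletion errors to analyze. With one parameter changed, the same proof reduces the space for Diameter, Farthest Neighbor queries, Minimum Enclosing Ball and its Coreset to $\cO(\eps^{-2})$ points.
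\end{abstract}

\section{Introduction}

A streaming algorithm reads its input once and remembers only a small part of it. When the input is a set $S$ of points in $\mathbb{R}^d$, a basic task is to estimate how far $S$ extends, as measured by its Diameter or its Minimum Enclosing Ball. For large $d$, the number of stored points should depend on neither $d$ nor $|S|$.

Agarwal and Sharathkumar~\cite{AS15} achieved this by covering $S$ with slight expansions of a few balls, each enclosing some of the input points. Halld\'orsson, Matsakis and Vesel\'y~\cite{HMV25} refined this idea into the Guarded Ball Cover, which stores one input point, the guard, for each ball. Their main theorem states that $\cO(\eps^{-2}\log\frac1\eps)$ balls suffice. It yields the same space bound for Farthest Neighbor queries, Diameter, Minimum Enclosing Ball and its Coreset.

Much of their analysis deals with deletions. A small ball is removed together with its guard, although that guard may be needed to support larger balls that remain. One must then show that a deleted guard has a nearby substitute, that the radii grow in spite of the substitution, and that deleted balls stay covered. Each application has to account for the missing guards again.

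We avoid the problem by never removing a point from a list in use. A list has a fixed threshold $t$ and ignores, from the start, all points at distance less than $t$ from the first point. Once $t$ is too small to matter, the whole list is dropped, and two lists suffice at any time. The balls of the resulting \emph{Prefix Ball Cover} are the exact minimum enclosing balls of the prefixes of one list. A single standard inequality then gives the space bound, with no case analysis, as well as the three $(\sqrt2+\eps)$-approximations.

This also saves space. The guards in~\cite{HMV25} are kept down to a scale of about $\eps^2$ times the current radius, which causes the logarithmic factor. The points we ignore support no ball, and the applications tolerate ignoring everything within a \emph{constant} fraction of the radius from the first point. Hence $\cO(\eps^{-2})$ points suffice for all four problems, which to our knowledge is new. Appendix~\ref{app:guarded} shows that our growth lemma also gives a short proof for the unmodified algorithm of~\cite{HMV25}.

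\section{Preliminaries}

The stream is insertion-only, $S$ is the multiset of points read so far, and $p_1$ is the first of them. We fix $\eps\in(0,1]$ and read $\log\frac1\eps$ as at least $1$ in asymptotic bounds. We write $\dist{pq}$ for Euclidean distance and $B(c,r)$ for the closed ball with center $c$ and radius $r$. The \emph{$\alpha$-expansion} of $B=B(c,r)$ is $\alpha B=B(c,\alpha r)$. For a family $\cB$ of balls, $\alpha\cB$ is the union of their $\alpha$-expansions. The smallest ball containing a finite nonempty set $X$ is $\MEB(X)$.

For $\alpha\ge1$, the four problems ask for the following objects. An $\alpha$-$\FN(x)$ is a point of $S$ whose distance from the query $x\in\mathbb{R}^d$ is at least $\max_{p\in S}\dist{xp}/\alpha$. An $\alpha$-$\FP(S)$ is a pair of points of $S$ whose distance is at least $1/\alpha$ times the Diameter $\max_{p,q\in S}\dist{pq}$. An $\alpha$-$\MEB(S)$ is a ball containing $S$ whose radius is at most $\alpha$ times that of $\MEB(S)$. An $\alpha$-$\coreset(S)$ is a set $Q\subseteq S$ with $S\subseteq\alpha\,\MEB(Q)$.

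As in~\cite{HMV25}, space is the number of stored points and minimum enclosing balls are computed exactly. We do not optimize running time.

\subsection{Related Work}

B\u{a}doiu, Har-Peled and Indyk~\cite{BHI02} showed that adding a point outside the $(1+\eps)$-expansion of a minimum enclosing ball increases its radius by a factor of $1+\Omega(\eps^2)$. This fact underlies~\cite{AS15,HMV25} and is our Lemma~\ref{lm:growth}. We take from~\cite{AS15} the way a cover is used in the applications, and from~\cite{HMV25} the idea of keeping $p_1$ in every ball.

Wang, Li and Tan~\cite{WLT19} used the append-only rule on which each of our lists is based. Their $(\sqrt2+\eps)$-coreset has a size that grows with the logarithm of the spread of the input. For sliding windows they run several copies started at different times, as do Giliberti, Hajiaghayi and Monemizadeh~\cite{GHM26}. Measuring scale by the distance from the first point is also a known device; see Chan~\cite{Chan06}. Our contribution is the observation that two copies, filtered by this distance, can replace the deletion rule and its analysis.

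For the Minimum Enclosing Ball, the guarantee of $1.22+\eps$ in~\cite{HMV25} rests on a theorem of Chan and Pathak~\cite{CP14}. It was recently improved in~\cite{GHM26} to $2/\sqrt e+\eps$, where $2/\sqrt e\approx1.2131$, with space for $\cO(\eps^{-2}\log\frac1\eps)$ points. That algorithm also deletes small balls, and it works with an approximate form of inequality~\eqref{eq:chain} below. We use the geometric theorem of~\cite{GHM26} for this one application and include a proof.

As for lower bounds, the constants $\sqrt2$ and $2/\sqrt e$ cannot be improved in space polynomial in $d$ and $\log|S|$~\cite{AS15,GHM26}. An algorithm that answers $(\sqrt2+\eps)$-$\FN$ queries with stored input points must keep $\Omega(\eps^{-1})$ of them~\cite{HMV25}.

\section{The Prefix Ball Cover}

Fix a parameter $K\ge2$ and call the numbers $K^j$, $j\in\mathbb{Z}$, \emph{thresholds}. Each threshold $t$ has a list $Q_t$, initially $(p_1)$. We also maintain $D=\max_{p\in S}\dist{p_1p}$, initially $0$.

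\begin{algorithm}
\caption{Update on the arrival of a point $p$ after $p_1$}\label{alg:main}
\begin{algorithmic}[1]
\State $D\gets\max\{D,\dist{p_1p}\}$, and drop every list $Q_t$ with $t\le D/K^2$
\For{each threshold $t$ with $D/K^2<t\le\dist{p_1p}$}
  \State \textbf{if} $p\notin(1+\eps)\,\MEB(Q_t)$ \textbf{then} append $p$ to $Q_t$
\EndFor
\end{algorithmic}
\end{algorithm}

A list with $t>D$ still equals $(p_1)$ and needs no memory. Thus we store only the two lists with $D/K^2<t\le D$. Since $D$ never decreases, each of them has been offered, in line~3, every point of $S$ at distance at least $t$ from $p_1$.

Let $Q=(q_0,\dots,q_m)$, with $q_0=p_1$, be the stored list with the smaller threshold. The \emph{Prefix Ball Cover} $\cB$ consists of the balls
\[
B_i=B(c_i,r_i)=\MEB(\{q_0,\dots,q_i\}),\qquad 0\le i\le m,
\]
and $q_i$ is the guard of $B_i$. All these balls contain $p_1$, and $r_0\le\dots\le r_m$. While $D=0$ we take $Q=(p_1)$ and all claims are trivial, so assume $D>0$.

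We begin with a standard property of minimum enclosing balls.

\begin{lemma}\label{lm:pyth}
If $\MEB(X)=B(c,r)$ and $X\subseteq B(x,R)$, then $r^2+\dist{cx}^2\le R^2$.
\end{lemma}

\begin{proof}
Let $y=(1-\lambda)c+\lambda x$ with $0<\lambda<1$. By the minimality of $r$, some $q\in X$ satisfies
\[
r^2\le\dist{qy}^2=(1-\lambda)\dist{qc}^2+\lambda\dist{qx}^2-\lambda(1-\lambda)\dist{cx}^2 .
\]
As $\dist{qc}\le r$ and $\dist{qx}\le R$, this gives $r^2+(1-\lambda)\dist{cx}^2\le R^2$. Let $\lambda\to0$.
\end{proof}

It follows that every appended point increases the radius by a fixed factor.

\begin{lemma}\label{lm:growth}
Let $\MEB(X)=B(c,r)$. If $B(x,R)$ contains $X$ and a point outside $B(c,(1+\eps)r)$, then $R\ge(1+\eps^2/4)\,r$.
\end{lemma}

\begin{proof}
We may assume $r>0$ and scale so that $r=1$. Put $s=R+\dist{cx}$. The triangle inequality gives $s>1+\eps$, and Lemma~\ref{lm:pyth} gives $R-\dist{cx}\ge1/s$. Since $s+1/s$ is increasing for $s\ge1$,
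\[
2R\ \ge\ s+\frac1s\ \ge\ 1+\eps+\frac1{1+\eps}\ =\ 2+\frac{\eps^2}{1+\eps}\ \ge\ 2+\frac{\eps^2}{2}.\qedhere
\]
\end{proof}

We can now prove the main theorem. Its last sentence is the guarantee of Theorem~5 in~\cite{HMV25}.

\begin{theorem}\label{th:main}
At all times, Algorithm~\ref{alg:main} stores $\cO(\eps^{-2}\log K)$ points and
\[
S\subseteq(1+\eps)\cB\ \cup\ B(p_1,3r_m/K).
\]
In particular, for $K=3/\eps$, the cover $\cB$ has $\cO(\eps^{-2}\log\frac1\eps)$ balls and $S\subseteq(1+\eps)\cB$.
\end{theorem}

\begin{proof}
Consider a stored list $Q_t$. The radius of $\MEB(Q_t)$ is at least $t/2$ once the list has two points, and it is at most $D<K^2t$. By Lemma~\ref{lm:growth}, each further point multiplies it by at least $1+\eps^2/4$. Hence $|Q_t|\le2+\log_{1+\eps^2/4}(2K^2)=\cO(\eps^{-2}\log K)$.

The threshold $t$ of $Q$ is at most $D/K$. A point at distance at least $t$ from $p_1$ was either appended to $Q$ or found to lie in some $(1+\eps)B_i$, so it belongs to $(1+\eps)\cB$. This applies to the point farthest from $p_1$, and since every $B_i$ contains $p_1$, we get $D\le(2+\eps)r_m\le3r_m$. All remaining points are within distance $t\le3r_m/K$ of $p_1$.

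For $K=3/\eps$, these remaining points lie in $B(p_1,\eps r_m)\subseteq(1+\eps)B_m$.
\end{proof}

\section{Applications}

We now set $K=15$. By Theorem~\ref{th:main}, the algorithm stores $\cO(\eps^{-2})$ points and
\begin{equation}\label{eq:cover}
S\subseteq(1+\eps)\cB\ \cup\ B(p_1,r_m/5).
\end{equation}
The approximation guarantees below depend on $K$ only through~\eqref{eq:cover}, so they hold for $K=3/\eps$ too.

\paragraph*{Farthest Neighbor Queries, Diameter and Coreset}
All three follow from one claim: \emph{if a ball $B(x,R)$ contains $Q$, then its $(\sqrt2+\eps)$-expansion contains $S$.}
Indeed, such a ball contains every prefix of $Q$, so $\dist{xc_i}^2+r_i^2\le R^2$ for all $i$ by Lemma~\ref{lm:pyth}. A point $p\in(1+\eps)B_i$ therefore satisfies
\[
\dist{xp}\le\dist{xc_i}+r_i+\eps r_i\le\sqrt{2(\dist{xc_i}^2+r_i^2)}+\eps r_i\le(\sqrt2+\eps)R,
\]
and a point $p\in B(p_1,r_m/5)$ satisfies $\dist{xp}\le R+R/5\le\sqrt2R$. The claim follows from~\eqref{eq:cover}.

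Applied to $\MEB(Q)$, the claim says that $Q$ is a $(\sqrt2+\eps)$-coreset. Applied to a query $x$ with $R=\max_{q\in Q}\dist{xq}$, it says that the point of $Q$ farthest from $x$ is a $(\sqrt2+\eps)$-$\FN(x)$. For the Diameter, we query each arriving point and remember the most distant pair of a query and its answer. When the later point of an optimal pair arrives, the earlier one is in $S$, so that query yields a $(\sqrt2+\eps)$-$\FP(S)$.

\begin{corollary}
A deterministic one-pass algorithm storing $\cO(\eps^{-2})$ points returns a $(\sqrt2+\eps)$-$\FN(x)$ for every $x\in\mathbb{R}^d$, and maintains a $(\sqrt2+\eps)$-$\FP(S)$ and a $(\sqrt2+\eps)$-$\coreset(S)$.
\end{corollary}

\paragraph*{Minimum Enclosing Ball}
Since the prefixes of $Q$ are nested, Lemma~\ref{lm:pyth} gives
\begin{equation}\label{eq:chain}
\dist{c_ic_j}^2\le r_j^2-r_i^2\qquad\text{for all } i<j.
\end{equation}
Where~\cite{HMV25} invokes the theorem of Chan and Pathak, we use its sharp form, due to Giliberti, Hajiaghayi and Monemizadeh. Appendix~\ref{app:enclose} contains a proof.

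\begin{theorem}[Theorem 2.2 in~\cite{GHM26} and its proof]\label{th:enclose}
Balls $B(c_0,r_0),\dots,B(c_m,r_m)$ satisfying~\eqref{eq:chain} are all contained in $B(z,2r_m/\sqrt e)$ for some $z$ in the convex hull of their centers.
\end{theorem}

We output $B(z,(2/\sqrt e+\eps)r_m)$, which contains $(1+\eps)\cB$. Every $c_i$ is within distance $r_m$ of $p_1$, and hence so is $z$. As $2/\sqrt e>6/5$, the output also contains $B(p_1,r_m/5)$, and thus all of $S$ by~\eqref{eq:cover}. Finally, $r_m$ is at most the radius of $\MEB(S)$, because $Q\subseteq S$.

\begin{corollary}
A deterministic one-pass algorithm storing $\cO(\eps^{-2})$ points maintains a $(2/\sqrt e+\eps)$-$\MEB(S)$, and in particular a $(1.22+\eps)$-$\MEB(S)$.
\end{corollary}

\appendix

\section{A Note on Theorem~5 in~\cite{HMV25}}\label{app:guarded}

Theorem~5 in~\cite{HMV25} is phrased for a particular algorithm. Nothing above depends on that algorithm, but Lemma~\ref{lm:growth} handles it as well, when combined with the idea in~\cite{HMV25} of letting $p_1$ stand in for deleted guards.

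The algorithm discards a point $p$ that lies in the $(1+\eps)$-expansion of a stored ball. Otherwise, it stores $\MEB(X)$ with guard $p$, where $X$ consists of $p_1$, $p$ and the stored guards. If this ball has radius $r$, it then deletes all balls of radius less than $\eps^2r/80$, with their guards. The theorem states that $\cO(\eps^{-2}\log\frac1\eps)$ balls are stored and that their $(1+\eps)$-expansions cover $S$.

\begin{proof}
Let $B(c_i,r_i)=\MEB(X_i)$ be the $i$-th ball created, and let $r$ be the latest radius. Every ball contains $p_1$, and only the first can have radius $0$. A point of $X_i\setminus X_{i+1}$ lies with $p_1$ in a ball of radius less than $\eps^2r_i/80$. So $B(c_{i+1},r_{i+1}+\eps^2r_i/40)$ contains $X_i$, as well as the new guard, which is outside $B(c_i,(1+\eps)r_i)$. Lemma~\ref{lm:growth} gives $r_{i+1}\ge(1+\eps^2/4-\eps^2/40)r_i$. The stored radii thus increase geometrically within $[\eps^2r/80,r]$, which proves the size bound.

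Every point of $S$ lies in the $(1+\eps)$-expansion of a ball that was once stored. If that ball has been deleted, the point is within distance $3\eps^2r/80\le\eps r$ of $p_1$, and so it lies in the $(1+\eps)$-expansion of the latest ball.
\end{proof}

\section{Proof of Theorem~\ref{th:enclose}}\label{app:enclose}

The argument is that of~\cite{GHM26}, written with sorted radii in place of tail probabilities. If $r_m=0$, all the balls are the same point, so we may scale to $r_m=1$. Let $z$ minimize $\max_i(\dist{zc_i}+r_i)$ and let $R$ be the minimum. Then $1\le R\le2$, where the upper bound comes from trying $c_m$ as the center.

The point $z$ is in the convex hull of those $c_i$ with $\dist{zc_i}=R-r_i$. Otherwise, a small step toward the nearest point of this hull would bring $z$ closer to all of them and decrease the maximum. Write $z=\sum_iw_ic_i$ as a convex combination of these centers. By the variance identity and~\eqref{eq:chain},
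\[
\sum_iw_i(R-r_i)^2=\sum_iw_i\dist{zc_i}^2=\sum_{i<j}w_iw_j\dist{c_ic_j}^2\le\sum_{i<j}w_iw_j(r_j^2-r_i^2).
\]
Let $\rho\colon[0,1]\to[0,1]$ be the nonincreasing step function with a step of height $r_i$ and length $w_i$ for each $i$. The inequality becomes
\[
\int_0^1(R-\rho(u))^2\,du\le\iint_{0\le u<v\le1}\bigl(\rho(u)^2-\rho(v)^2\bigr)\,du\,dv=\int_0^1(1-2u)\rho(u)^2\,du,
\]
that is, $R^2\le\int_0^1\bigl(2R\rho(u)-2u\rho(u)^2\bigr)\,du$. The maximum of $2Rs-2us^2$ over $s\in[0,1]$ is $2R-2u$ for $u\le R/2$, and $R^2/(2u)$ for $u\ge R/2$. Therefore
\[
R^2\le\int_0^{R/2}(2R-2u)\,du+\int_{R/2}^1\frac{R^2}{2u}\,du=R^2\Bigl(\frac34+\frac12\ln\frac2R\Bigr).
\]
Hence $\ln(2/R)\ge1/2$, which means $R\le2/\sqrt e$. \qed

\end{document}
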